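# When can an unknown network game be steered to its social optimum?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shakarami, Cherukuri and Monshizadeh showed that a regulator can steer a linear-quadratic network game to its social optimum without knowing the network. They assume an undirected network, known marginal returns, unconstrained actions and unconstrained interventions. We drop the first two assumptions and replace the last two by a necessary and sufficient condition on the constraint sets. Under this condition, one protocol works for every game in which a fully informed regulator can sustain the optimum. It attains the exponential rate guaranteed by the full-information intervention, even when the game cannot be identified. We also show that learning can be completed in arbitrarily short time when actions are unconstrained, whereas a single nonnegativity constraint can force a delay exponential in the number of players.

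## 1. Setting

Player $i\in\{1,\dots,n\}$ chooses $x_i$ in a closed interval $X_i$ with endpoints $-\infty\le l_i<h_i\le\infty$. Put $X=\prod_iX_i$. The regulator chooses an input $u$ in a closed convex set $U\subseteq\mathbb R^n$ containing $0$. The set $U$ may be unbounded or have empty interior. We write $|\cdot|$ for the Euclidean norm and $e_i$ for the coordinate vectors.

A *game* is a pair $\theta=(G,b)$ with
$$G_{ii}=0,\qquad |G_{ij}|\le1,\qquad Q:=I-G-G^\top\succ0,\qquad b\in\mathbb R^n .$$
Player $i$ receives $-\frac12x_i^2+x_i(Gx+b)_i+x_iu_i$. This class contains all the games of [1]. There $G=aP$ with $P_{ij}\in[0,1]$, and $Q\succ0$ forces $|G_{ij}|+|G_{ji}|<1$.

With $F(x)=x-Gx-b$, the players follow the projected dynamics
$$\dot x=\Pi_X\big(x,\,u-F(x)\big).\tag{1}$$
Thus $\dot x_i=u_i-F_i(x)$, except that an outward velocity at an endpoint is replaced by $0$. The welfare is
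$$W(x)=b^\top x-\tfrac12x^\top Qx=\tfrac12|x|^2-\sum_i x_iF_i(x),\tag{2}$$
and $x^*$ is its unique maximizer on $X$.

Let $\phi(u)$ be the unique equilibrium of (1) for a constant $u\in\mathbb R^n$, and let $S=\phi(U)$. An input $u\in U$ is *optimal* if $\phi(u)=x^*$. A game is *admissible* if it has an optimal input. This is the standing feasibility assumption of [1]. Put
$$\lambda=\lambda_{\min}(Q),\qquad \mu=(1+\lambda)/2>1/2 .$$
A fully informed regulator who holds an optimal input obtains $|x(t)-x^*|\le e^{-\mu t}|x(0)-x^*|$.

A *protocol* is a rule that determines $u(t)\in U$ from $t$ and the observed path $x|_{[0,t]}$. It may depend on $X$ and $U$, but not on the game. For admissible games, we require the closed loop to have a solution on $[0,\infty)$ that is unique on every interval $[0,T]$. Controllers with internal states are included.

## 2. Previous work and new results

### Previous work

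The main theorem of Shakarami, Cherukuri and Monshizadeh [1, Section IV-D] gives an adaptive controller with $x(t)\to x^*$, provided that
$$G=G^\top,\qquad b\text{ is known},\qquad X=U=\mathbb R^n .$$
No rate is given. Symmetry matters for that controller: initialized with gain $G$ and zero error, it converges to $(I-2G)^{-1}b$ rather than $Q^{-1}b$. The protocols of [1] that allow constraints require knowledge of $G$ or $x^*$.

The closest other results I know are the following.

- Maheshwari, Kulkarni, Wu and Sastry [2] obtain social optimality when the regulator can evaluate each player's externality. They propose estimating the required parameters from actions alone as future work.
- Vasileiou, Zhang and Zhang [3] treat nonlinear games with noise and compact action sets. Their target is given in advance and interior, and their incentives are unrestricted.
- Xin, Zhang, Lei, Zhao and Hong [4] recover a directed $G$ in finitely many steps, with $b$ unknown. They work in discrete time with unconstrained actions, under a controllability assumption.
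- Zhang, Parasnis and Amin [5] handle an unknown network by collecting reports from the players. Zhang, Lin, Chen and Sandholm [6] use payments to learn and steer finite games.

In unconstrained, controllable cases one can therefore identify the game and then act. With constraints, identification can be impossible. A firm that never produces, for instance, reveals neither its row nor its column of $G$. To my knowledge, no earlier result determines when the unknown optimum can still be reached.

### New results

Put $u_i^+=\sup_{u\in U}u_i$ and $u_i^-=\inf_{u\in U}u_i$. A *trap* of player $i$ is a finite endpoint from which the regulator can push her only with bounded force. That is, it is a finite $c=l_i$ with $u_i^+<\infty$, or a finite $c=h_i$ with $u_i^->-\infty$. For a trap $c$, define the affine function
$$\psi_{i,c}(x)=\begin{cases}u_i^+-F_i(x),&c=l_i,\\ F_i(x)-u_i^-,&c=h_i.\end{cases}$$
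Player $i$ is *pinned* at $x$ if $x_i$ is a trap and $\psi_{i,x_i}(x)\le0$. Her velocity at $x$ is then zero for every $u\in U$.

**Theorem 1.** *For every pair $X,U$, the following are equivalent.*

*(a) Some protocol gives $x(t)\to x^*$ for every admissible game and every $x(0)\in X$.*

*(b) Some protocol gives, for every admissible game and every $x(0)\in X$,*
$$|x(t)-x^*|\le Ce^{-\mu t}\qquad(t\ge0),$$
*where $C<\infty$ depends on the game and on $x(0)$. Its input is optimal outside a set of times of finite measure. If no player is pinned at $x^*$, the input is constant after finitely many switches.*

*(c) For each $i$ with $U\not\subseteq\mathbb Re_i$, player $i$ has no nonzero trap.*

Here are some special cases.

- Condition (c) holds for **every** $U$ if each $X_i$ is $\mathbb R$ or $[0,\infty)$. This includes the setting of the main theorem of [1]. It also includes the directed Cournot example of [1], with $X=[0,\infty)^{10}$ and $U=[-2,0]^{10}$, which that theorem does not cover.
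- It holds for **every** $X$ if $U=\mathbb R^n$.
- For $X=[0,1]^n$ with $n\ge2$, it holds with unlimited taxes, $U=(-\infty,0]^n$. It fails with unlimited subsidies, $U=[0,\infty)^n$, and it fails when $U$ is a ball.

The exponent $\mu$ cannot be improved in general. If $G=0$, $X=\mathbb R^n$, $U=[0,\infty)^n$ and $x_1(0)>b_1$, then $\mu=1$ and every input gives $x_1(t)-x_1^*\ge e^{-t}(x_1(0)-b_1)$.

The next two results concern the time needed to learn.

**Theorem 2.** *Let $X=\mathbb R^n$ and $\tau>0$, and let $U$ be arbitrary. There is an explicit protocol that switches at most $\dim U+1$ times and gives, for every game,*
$$|x(t)-x^\dagger|\le e^{-\mu(t-\tau)}|x(\tau)-x^\dagger|\qquad(t\ge\tau).$$
*Here $x^\dagger$ maximizes $W$ on $S$, so $x^\dagger=x^*$ for admissible games. If also $U=\mathbb R^n$, a variant gives $x(t)=x^*$ for all $t\ge2\tau$.*

**Theorem 3.** *There is $\kappa>0$ such that the following holds for all large $n$. Let*
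$$X=[0,\infty)\times\mathbb R^{n-1},\qquad U=\Big\{u:\ |u_1|\le1,\ \sum_{j\ge2}u_j^2\le4\Big\}.$$
*For every protocol there is an admissible game in the class of [1], with $|x^*|<7$, whose trajectory from $x(0)=0$ satisfies $|x(t)-x^*|\ge1$ for all $t\le e^{\kappa n}$.*

The main contribution is Theorem 1. Theorem 2 is an elementary complement that needs no controllability assumption.

Three existing ideas are used. Acting on all models consistent with the data is the viewpoint of data informativity [7]. Keeping a controller until observations refute it is classical in switching adaptive control [8]. Identity (2) underlies the familiar formula $x_i^2/2$ for equilibrium payoffs; see, for example, [9].

## 3. Preliminaries

Since $\operatorname{tr}Q=n$, we have $Q\preceq nI$ and $\mu\le1$. Also $\|G\|\le n$ and $\|I-G\|\le n$, and each $F_i$ and $\psi_{i,c}$ is $\sqrt n$-Lipschitz. These bounds hold uniformly over games.

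Let $N(y)$ be the normal cone of $X$ at $y\in X$. Thus $p\in N(y)$ means that $p_i<0$ only if $y_i=l_i$, and $p_i>0$ only if $y_i=h_i$. The symmetric part of $I-G$ is $(I+Q)/2$, so
$$(F(x)-F(y))^\top(x-y)\ge\mu|x-y|^2 .$$
For a constant input, (1) therefore has a unique equilibrium [10, Theorem 2.3.3] and a unique global solution from each initial state [11, Theorem 1].

Monotonicity of $F$ and $N$ gives
$$y=\phi(u)\iff u-F(y)\in N(y),\qquad\quad |\phi(u)-\phi(v)|\le2|u-v| .\tag{3}$$
Since $\dot x\in u-F(x)-N(x)$, differentiating $|x-y|^2$ also gives
$$|x(t)-y|\le e^{-\mu(t-t_0)}|x(t_0)-y|\quad\text{if }\phi(u(\cdot))\equiv y\text{ on }[t_0,t).\tag{4}$$

Let $\Phi$ be the smallest closed face of $X$ containing $x^*$. We have $\nabla W(x^*)^\top(x-x^*)\le0$ on $X$, with equality on $\Phi$. Hence
$$W(x)\le W(x^*)-\tfrac\lambda2|x-x^*|^2\ \text{ on }X,\qquad W(x)\ge W(x^*)-\tfrac n2|x-x^*|^2\ \text{ on }\Phi .\tag{5}$$

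We use the following case of **Hoffman's error bound** [12]. If an affine subspace $M$ meets a polyhedron $\Phi$, there is $H<\infty$ such that
$$\operatorname{dist}(x,M\cap\Phi)\le H\operatorname{dist}(x,M)\qquad\text{for all }x\in\Phi .$$
If $M$ and $\Phi$ are disjoint, their distance is positive, because $M-\Phi$ is a polyhedron and hence closed.

Clearly (b) implies (a). Section 4 proves that (a) implies (c). Sections 5 and 6 prove that (c) implies (b).

## 4. Necessity

Suppose that player $i$ has a trap $c\ne0$ and that some $v\in U$ is not a multiple of $e_i$. After negating actions, inputs and $b$ if necessary, we may assume $c=l_i$. Suppose a protocol satisfies (a).

**First game.** Take $G=0$, $b_i=c-u_i^+$, and $b_j\in\operatorname{int}X_j$ for $j\ne i$. The optimum $x^0$ has $x_i^0=c$ and $x_j^0=b_j$. It equals $\phi(0)$, so the game is admissible.

Let $(x(t),u(t))$ be the closed-loop trajectory from $x^0$. Then $x_i\equiv c$. The path $x(t)$ converges to $x^0$, so it is bounded.

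**Second game.** Put $w=\varepsilon(v-v_ie_i)\ne0$ and define
$$G'=\frac{e_iw^\top+we_i^\top}{c},\qquad b_j'=b_j-w_j\ \ (j\ne i),\qquad b_i'=-B .$$
Fix $\varepsilon\in(0,1]$ so small that $|w/c|<1/2$ and $x':=x^0+w\in X$. Then $(G',b')$ is a game. On the face $x_i=c$ we have $F_j'=F_j$ for $j\ne i$. Moreover,
$$\partial_jW'(x')=b'_j-x'_j+2w_j=0,\qquad F_j'(x')=\varepsilon v_j\qquad(j\ne i).$$

Choose $B$ so large that $\partial_iW'(x')\le0$, and that $F_i'\ge u_i^+$ both at $x'$ and along the whole bounded path $x(t)$. Then $x'$ is the optimum of the second game, and $\varepsilon v\in U$ is an optimal input. So this game is admissible.

The pair $(x(t),u(t))$ also solves its closed loop. Hence the protocol converges to $x^0\ne x'$, contradicting (a). ∎

Both games are undirected. They belong to the class of [1] when the nonzero entries of $w$ have one sign. Such a $v$ can be chosen if $U$ is a product of intervals or contains a neighbourhood of $0$. For these sets, Theorem 1 therefore also holds with (a) and (b) restricted to the games of [1].

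## 5. The protocol

From now on, symbols without $\theta$ refer to the true game, which is admissible. Symbols such as $F_i^\theta$, $\phi_\theta$ and $x_\theta^*$ refer to a game $\theta$.

### Probes

**Lemma 4.** *Given $\varepsilon>0$ and a set of players, the regulator can perform a* probe of accuracy $\varepsilon$ *with the following properties. It uses finitely many constant inputs from $U$, lasts at most $\varepsilon$, and keeps the state within $\varepsilon$ of its initial value $y$. For each listed player $i$, it returns a point $z$ with $|z-y|\le\varepsilon$ and one of two true records:*

- *an* equation *$F_i(z)=\gamma$, with $\gamma$ known;*
- *an* inequality *$\psi_{i,z_i}(z)\le\varepsilon$, where $z_i$ is a trap.*

*Proof.* The probe is a sequence of pulses. The $j$-th pulse holds an input until time $\varepsilon2^{-j}$ has elapsed or the state is at distance $\varepsilon2^{-j}$ from where the pulse began, whichever comes first. This gives the bounds on duration and displacement. Treat the players in turn.

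Suppose $x_i$ is interior at some moment of a pulse with input $u$. Then it is interior on a nondegenerate subinterval $[t_0,t_1]$ of the pulse. Let $z$ be the time average of $x$ on that subinterval. Since $F_i$ is affine,
$$F_i(z)=u_i-\frac{x_i(t_1)-x_i(t_0)}{t_1-t_0},$$
which is an equation record. In particular, if $x_i$ is interior when her turn begins, one pulse with input $0$ suffices.

Now suppose $x_i=l_i$ when her turn begins; the case $x_i=h_i$ is symmetric. A pulse with input $u$ either yields an equation or leaves $x_i\equiv l_i$. In the latter case $F_i(x(t))\ge u_i$ throughout the pulse.

If $u_i^+<\infty$, use one pulse with $u_i\ge u_i^+-\varepsilon$. If it yields no equation, any state $z$ during the pulse gives an inequality record.

If $u_i^+=\infty$, use pulses with $u_i\ge1,2,3,\dots$ until an equation is obtained. This happens after finitely many pulses, since $F_i$ is bounded within distance $\varepsilon$ of $y$. ∎

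### Stages

Fix a sequence $v_1,v_2,\dots$ in $U$ such that every point of $U$ is the limit of a subsequence. Stage $k=1,2,\dots$ has three parts.

**Explore.** Apply $v_k$ over successive unit intervals until the net displacement over one interval is at most $1/(2k)$. Then probe all players with accuracy $1/k$, and store the records.

By (4), the waiting ends. At that moment
$$|x-\phi(v_k)|\le e^{-1/2}\big(|x-\phi(v_k)|+1/(2k)\big),$$
so $|x-\phi(v_k)|\le1/k$. Every record point $z$ stored in this stage thus satisfies
$$|z-\phi(v_k)|\le2/k .\tag{6}$$

**Test.** Let $\Theta_k$ be the set of admissible games satisfying all stored records. These sets decrease with $k$ and contain the true game. Let $A_i^k$ be the affine hull, possibly empty, of the points in the stored equations for player $i$. Put
$$K^k=\bigcap_i\big(A_i^k\cup\{x:x_i=0\}\big),$$
a finite union of affine subspaces. By (2),
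$$F_i^\theta=F_i\ \text{ on }A_i^k,\qquad W_\theta=W\ \text{ on }K^k\qquad(\theta\in\Theta_k).\tag{7}$$
So the regulator knows $W$ on $K^k$.

If $K^k\cap X=\emptyset$, go to the next stage. Otherwise let $\hat x$ maximize $W$ on $K^k\cap X$, and set
$$J=\{i:\hat x\notin A_i^k\},\qquad \Theta_k'=\{\theta\in\Theta_k:\text{ in }\theta,\text{ every }i\in J\text{ is pinned at }\hat x\}.$$
The test *passes* if $\Theta_k'\ne\emptyset$ and $x_\theta^*=\hat x$ for all $\theta\in\Theta_k'$. If it fails, go to the next stage. If it passes, note that $\hat x_i=0$ is a trap for each $i\in J$.

**Hold.** Let $\hat u$ be an optimal input of some game in $\Theta_k'$. In cycle $m=1,2,\dots$, apply $\hat u$ for one time unit, and then probe the players in $J$ with accuracy $4^{-m}$. These records are not stored. Abort the hold and go to the next stage if either of the following occurs.

1. Over the unit interval, $|x-\hat x|$ ends above $e^{-1/2}$ times its initial value.
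2. An equation record for some $i\in J$ shows that $\psi_{i,0}(z)>\sqrt n\,|z-\hat x|$.

All choices are made by rules fixed in advance. Each exploration and each cycle lasts at least one time unit and has finitely many switches. So the protocol is defined for all $t\ge0$.

**Lemma 5.** *A hold lasts forever if and only if the true game belongs to $\Theta_k'$. In that case all conclusions of (b) hold.*

*Proof.* Let $d_m=|x-\hat x|$ at the end of cycle $m$.

Suppose the hold lasts forever. Then $d_m\le e^{-1/2}d_{m-1}+4^{-m}$, so $d_m\to0$ and the record points $z$ tend to $\hat x$. Fix $i\in J$. For large $m$, an inequality record for $i$ must concern the trap $0$. Either kind of record therefore gives
$$\psi_{i,0}(z)\le\max\{4^{-m},\sqrt n\,|z-\hat x|\}.$$
In the limit $\psi_{i,0}(\hat x)\le0$. Thus the true game is in $\Theta_k'$.

Conversely, suppose the true game is in $\Theta_k'$. Since the test passed, $\hat x=x^*$. We check $\hat u-F(\hat x)\in N(\hat x)$ coordinate by coordinate. For $i\notin J$ it follows from (7) and the choice of $\hat u$. For $i\in J$ it holds because $i$ is pinned. So $\hat u$ is optimal. The first abort condition is excluded by (4), and the second by the Lipschitz bound on $\psi_{i,0}$.

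Finally, (4) gives $d_m\le e^{-\mu}d_{m-1}+4^{-m}$. Since $e^\mu<4$, we get $d_m=O(e^{-\mu m})$. The probes of the hold last at most $1/3$ in total, so $|x(t)-x^*|=O(e^{-\mu t})$. During the hold the input is optimal outside these probes. If no player is pinned at $x^*$, then $J=\emptyset$ and the hold has no probes. ∎

## 6. Exploration ends

Assume (c). First we dispose of a degenerate case. Suppose some player $i$ is pinned at some $y\in S$ with $y_i\ne0$. By (c), $U\subseteq\mathbb Re_i$. Then $y$ is the equilibrium for every $u\in U$, so $S=\{x^*\}$. Every input is optimal, and (b) follows from (4); its last assertion is vacuous.

We may therefore assume:
$$\text{if player }i\text{ is pinned at }y\in S,\text{ then }y_i=0.\tag{8}$$
By Lemma 5, it remains to prove that there are only finitely many stages.

The set $\Theta_k$ may contain games with very large $b$ or nearly singular $Q$. The next lemma will show that their optima cannot escape to infinity.

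**Lemma 6.** *For each $R>0$ there is $C$, depending only on $R$, $n$ and $X$, with the following property. Suppose an admissible game has $|\phi(0)|\le R$ and an optimal input $u$. Then for every $s\in[0,1]$, the point $y=\phi(su)$ satisfies*
$$y^\top Qy\le C(1+|y|).$$

*Proof.* Below, $C$ denotes varying constants of the stated kind. Put
$$x^0=\phi(0),\quad d=x^*-x^0,\quad \xi=sd,\quad p^0=-F(x^0),\quad p^1=u-F(x^*).$$
Then $p^0\in N(x^0)$ and $p^1\in N(x^*)$. Optimality of $x^*$ gives
$$0\le\nabla W(x^*)^\top d=(p^0+G^\top x^0-Qd)^\top d .$$
Each product $p_i^0d_i$ is nonpositive. Multiplying by $s$ and using $s^2\le s$, we obtain
$$\xi^\top Q\xi+\sum_i|p_i^0\xi_i|\le nR\,|\xi| .\tag{9}$$

Let $z=x^0+\xi\in X$ and $p=su-F(z)=(1-s)p^0+sp^1$. Consider a coordinate with $p_i<0$.

- If $p_i^1<0$, then $x_i^*=l_i$, so $z_i-l_i\le R+|l_i|$.
- Otherwise $p_i^0<0$. Then $x_i^0=l_i$, $z_i-l_i=|\xi_i|$ and $|p_i|\le|p_i^0|$. By (9), $\min\{|p_i|,z_i-l_i\}\le\sqrt{nR|\xi|}$.

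In both cases, either move $z_i$ to $l_i$ or move $p_i$ to $0$, whichever change is smaller. Treat coordinates with $p_i>0$ symmetrically. This produces $z'\in X$ and $p'\in N(z')$ with
$$|z'-z|+|p'-p|\le C\big(1+\sqrt{|\xi|}\big).$$

Now $z'=\phi(F(z')+p')$ and $y=\phi(F(z)+p)$. By (3), $|y-z'|\le2n|z'-z|+2|p'-p|$, and hence $|y-\xi|\le C(1+\sqrt{|\xi|})$. It follows that $|\xi|\le C(1+|y|)$. Using (9) again,
$$y^\top Qy\le2\xi^\top Q\xi+2n|y-\xi|^2\le C(1+|y|).\qquad∎$$

**Proposition 7.** *Under (8), the protocol runs only finitely many stages.*

*Proof.* Suppose it runs infinitely many. The affine subspaces $A_i^k$ increase with $k$, so they stabilize. Consider only $k$ so large that $A_i^k=A_i$ and $K^k=K$ no longer change. Put $D_i=S\setminus A_i$.

**Step 1: consistent games have nearly the true equilibria.** Let $y=\phi(u)\in D_i$ with $u\in U$. Take a subsequence with $v_k\to u$. By (3) and (6), the corresponding record points $z^k$ of player $i$ tend to $y$.

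Since $A_i$ is closed and $y\notin A_i$, these records are eventually inequalities. Player $i$ has at most two traps, so eventually $z_i^k=y_i$, and $y_i$ is a trap. For these $k$,
$$\sup_{\theta\in\Theta_k}\psi^\theta_{i,y_i}(y)\le\frac1k+\sqrt n\,|z^k-y|,\tag{10}$$
and the right side tends to $0$. In particular, $i$ is pinned at $y$ in the true game, and (8) gives $y_i=0$.

It follows that $S\subseteq K$. Since $x^*\in S$, the test selects $\hat x=x^*$ and $J=\{i:x^*\in D_i\}$, and the true game belongs to $\Theta_k'$. We will show that the test passes for some large $k$. By Lemma 5, that stage never ends, which is the desired contradiction.

When $D_i\ne\emptyset$, write $\psi_i=\psi_{i,0}$. For $y\in S$ put
$$\beta_\theta(y)=\max\big(\{0\}\cup\{\psi_i^\theta(y):i\text{ with }y\in D_i\}\big).$$
The sets $\Theta_k$ decrease, and the functions $\psi_i^\theta$ are uniformly Lipschitz. Applying (10) at the points of a fine finite net in each set $D_i\cap\{|y|\le\rho\}$ shows that, for every $\rho$,
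$$\sup\{\beta_\theta(y):\theta\in\Theta_k,\ y\in S,\ |y|\le\rho\}\longrightarrow0\qquad(k\to\infty).\tag{11}$$

Let $\theta\in\Theta_k$, $u\in U$ and $y=\phi(u)$. Consider the condition $u-F^\theta(y)\in N(y)$. By (7), it holds in every coordinate $i$ with $y\in A_i$. In a coordinate with $y\in D_i$, it holds after changing $u_i$ by at most $\beta_\theta(y)$. Therefore (3) gives
$$|\phi_\theta(u)-\phi(u)|\le2\sqrt n\,\beta_\theta(\phi(u)).\tag{12}$$

For each admissible $\theta$, choose an optimal input $u_\theta$. Let $y_\theta=\phi(u_\theta)$ be the *true* equilibrium under that input.

**Step 2: there is $\rho$ such that $|y_\theta|\le\rho$ for all large $k$ and all $\theta\in\Theta_k$.** Let $R=|\phi(0)|+1$ and $\rho>R$. In this step, $C$ denotes constants independent of $\rho$, $k$ and $\theta$.

By (11) and (12), for $k$ large in terms of $\rho$, every $\theta\in\Theta_k$ satisfies
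$$|\phi_\theta(u)-\phi(u)|\le1\qquad\text{whenever }u\in U\text{ and }|\phi(u)|\le\rho .$$
In particular $|\phi_\theta(0)|\le R$.

Suppose $|y_\theta|>\rho$. By continuity there is $s\in(0,1)$ such that $y=\phi(su_\theta)$ has norm $\rho$. Here $su_\theta\in U$, so $|y-\phi_\theta(su_\theta)|\le1$. Lemma 6 applied to $\theta$, together with $Q_\theta\preceq nI$, gives $y^\top Q_\theta y\le C\rho$. Next,
$$y^\top(Q-Q_\theta)y=2\sum_iy_i\big((G_\theta-G)y\big)_i .$$

Fix a point $a^i$ in each nonempty $A_i$. If $y_i\ne0$, then $y\in A_i$, and (7) gives
$$\big((G_\theta-G)y\big)_i=\big((G_\theta-G)a^i\big)_i .$$
The right side is at most $2\sqrt n\,|a^i|$ in absolute value. Hence $\lambda\rho^2\le y^\top Qy\le C\rho$. This is impossible once we fix $\rho>\max\{R,C/\lambda\}$.

**Step 3: a linear error bound.** We claim that there is $L>0$ such that, for all large $k$ and all $\theta\in\Theta_k$,
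$$|y_\theta-x^*|\le L\,\beta_\theta(y_\theta).\tag{13}$$

Put $\delta_\theta=|x_\theta^*-y_\theta|$. By (12), $\delta_\theta\le2\sqrt n\,\beta_\theta(y_\theta)$. By Step 2 and (11), this tends to $0$ uniformly on $\Theta_k$.

Let $\Phi$ be the smallest closed face of $X$ containing $x_\theta^*$. The point $y_\theta$ lies in one of the finitely many affine subspaces $M$ that make up $K$. There are finitely many pairs $(M,\Phi)$, and disjoint pairs are at positive distance. So for large $k$, this $M$ meets $\Phi$. Hoffman's bound gives a point $z\in K\cap\Phi$ with
$$|z-x_\theta^*|\le H\delta_\theta,$$
where $H$ is independent of $k$ and $\theta$.

Both $z$ and $x^*$ lie in $K\cap X$. By (7), and by (5) for the game $\theta$,
$$W(z)=W_\theta(z)\ge W_\theta(x_\theta^*)-\tfrac n2H^2\delta_\theta^2\ge W_\theta(x^*)-\tfrac n2H^2\delta_\theta^2=W(x^*)-\tfrac n2H^2\delta_\theta^2 .$$
By (5) for the true game, $|z-x^*|\le H\sqrt{n/\lambda}\,\delta_\theta$. The triangle inequality gives (13) with $L=2\sqrt n\,(1+H+H\sqrt{n/\lambda})$. In particular, $y_\theta\to x^*$ uniformly on $\Theta_k$.

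**Step 4: the opposite bound near $x^*$.** We claim that there is $r>0$ such that, for all large $k$ and all $\theta\in\Theta_k'$,
$$\beta_\theta(y)\le\frac{|y-x^*|}{2L}\qquad\text{for all }y\in S\text{ with }|y-x^*|\le r .\tag{14}$$

It suffices to bound $\psi_i^\theta$ on $D_i$ near $x^*$, for each $i$ separately. If $x^*\notin\overline{D_i}$, choose $r$ smaller than the distance from $x^*$ to $D_i$.

Suppose $x^*\in\overline{D_i}$. Then
$$\psi_i^\theta(x^*)\le0\qquad(\theta\in\Theta_k').\tag{15}$$
Indeed, if $x^*\in D_i$, then $i\in J$ and (15) is part of the definition of $\Theta_k'$. Otherwise $x^*\in A_i$, so $\psi_i^\theta(x^*)=\psi_i(x^*)$. This is nonpositive by continuity, since $\psi_i\le0$ on $D_i$.

Put $\eta=1/(4\sqrt nL)$. The unit sphere is totally bounded. So there is a finite set $E\subseteq D_i\setminus\{x^*\}$ whose unit directions from $x^*$ are $\eta$-dense among those of $D_i\setminus\{x^*\}$. Choose $r\le|y'-x^*|$ for all $y'\in E$. By (11), for large $k$,
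$$\psi_i^\theta(y')\le\frac{|y'-x^*|}{4L}\qquad(y'\in E,\ \theta\in\Theta_k).\tag{16}$$

Let $y\in D_i$ with $0<|y-x^*|\le r$. Choose $y'\in E$ whose direction is within $\eta$ of that of $y$, and put $s=|y-x^*|/|y'-x^*|\le1$. The point $(1-s)x^*+sy'$ is within $\eta|y-x^*|$ of $y$. Since $\psi_i^\theta$ is affine, (15) and (16) give
$$\psi_i^\theta(y)\le(1-s)\psi_i^\theta(x^*)+s\,\psi_i^\theta(y')+\sqrt n\,\eta\,|y-x^*|\le\frac{|y-x^*|}{2L}.$$
The case $y=x^*$ is (15). This proves (14).

**Conclusion.** Take $k$ large and $\theta\in\Theta_k'$. By Step 3, $|y_\theta-x^*|\le r$. Then (13) and (14) give
$$|y_\theta-x^*|\le\tfrac12|y_\theta-x^*| .$$
So $y_\theta=x^*$, and $\beta_\theta(y_\theta)=0$ by (14). By (12), $x_\theta^*=y_\theta=x^*$. Thus the test passes, as required. ∎

Proposition 7 and Lemma 5 complete the proof of Theorem 1.

*Remark.* Suppose (8) holds and each finite $u_i^\pm$ is attained, as happens for compact or polyhedral $U$. In Lemma 4, use fixed inputs attaining the finite bounds and fixed sequences for the infinite ones. The trajectory is bounded, so only finitely many terms of those sequences are used. The whole input signal then takes finitely many values.

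## 7. Proof of Theorem 2

Let $d=\dim U$. Put $v_0=0$, and choose $v_1,\dots,v_d\in U$ spanning $\operatorname{span}U$. Apply $v_0,\dots,v_d$ in turn, each for time $\tau/(d+1)$. Let $A$ be the affine hull of $x([0,\tau])$, and let $V$ be its direction space.

We first show that $S\subseteq A$. All one-sided derivatives of $x|_{[0,\tau]}$ lie in $V$. The derivative jumps by $v_j-v_{j-1}$ at the $j$-th switch, so $U\subseteq V$. Hence $F(x(t))=u(t)-\dot x(t)\in V$, which gives $F(A)\subseteq V$. The map $F$ is affine and injective, so comparing dimensions yields $F(A)=V$. Therefore $S=F^{-1}(U)\subseteq A$.

Next, the observations determine $F$ on $A$. Define
$$\xi(t)=\int_0^t\binom{x(s)}{1}ds,\qquad \eta(t)=\int_0^tu(s)\,ds-x(t)+x(0),$$
$$Y=\int_0^\tau\xi\xi^\top dt,\qquad Z=\int_0^\tau\eta\,\xi^\top dt .$$
With $M=[\,I-G,\ -b\,]$ we have $\eta=M\xi$, and so $Z=MY$.

A vector lies in $\ker Y$ exactly when it is orthogonal to $\binom{x(t)}1$ for all $t\in[0,\tau]$. Hence $x\in A$ if and only if $\binom x1\in\operatorname{range}Y$. For such $x$,
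$$F(x)=ZY^+\binom x1,$$
where $Y^+$ is the pseudoinverse.

At time $\tau$, the regulator therefore knows the closed convex set $S=\{x\in A:F(x)\in U\}$. By (2), she also knows $W$ on it. She computes the unique maximizer $x^\dagger$ and holds $u=F(x^\dagger)$. The estimate follows from (4).

If $U=\mathbb R^n$, then $A=\mathbb R^n$. The input $u=F(x)+(x^*-x(\tau))/\tau$ on $[\tau,2\tau)$ gives $x(2\tau)=x^*$, and $u=F(x^*)$ keeps the state there. ∎

## 8. Proof of Theorem 3

Let $s=\lfloor(n-2)/(2\cdot10^4)\rfloor$ and $m=10^4s$. Write $x=(x_1,x_2,p,q)$ with $p,q\in\mathbb R^m$. Any remaining players are isolated and have $b_j=0$.

**A family of games.** For a unit vector $\omega\in\mathbb R^m$ with nonnegative entries, define a game by
$$F_1=x_1+1.05+0.7\,\omega^\top p,\qquad F_2=x_2+5.8+0.2\,x_1,$$
$$F_p=p,\qquad F_q=q+0.8\,p+0.2\,x_1\omega .$$
Here $G=-P$ with $P_{ij}\in[0,1]$. The block of $Q$ without player 1 has eigenvalues $0.2$, $1$ and $1.8$. Its Schur complement is
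$$1-0.2^2-\frac{0.7^2+0.2^2-2(0.8)(0.7)(0.2)}{1-0.8^2}=0.11 .$$
So $Q\succ0$. The point $x^*=(1,-6,-1.5\,\omega,\omega)$ solves $Qx^*=b$ and has $|x^*|<7$. Also $F(x^*)=(1,0,-1.5\,\omega,0)\in U$, so the game is admissible.

**A reference trajectory.** Delete all edges incident to player 1. The resulting game does not depend on $\omega$. Its optimum is $(0,-5.8,0,0)=\phi(0)$, so it is admissible.

Run the protocol on this game from $x(0)=0$. Since $u_1\le1$, we have $x_1\equiv0$. Since $\dot p=-p+u_p$, we have $|p(t)|\le2$ and $|\dot p(t)|\le4$.

This trajectory also solves the closed loop of the $\omega$-game on $[0,T]$, provided that
$$-\omega^\top p(t)\le0.06\qquad(0\le t\le T).\tag{17}$$
Indeed, (17) gives $F_1>1\ge u_1$, and the other equations of the two games agree when $x_1=0$. In that case $|x(t)-x^*|\ge1$ on $[0,T]$.

**Choice of $\omega$.** Split the $m$ coordinates into $s$ groups of size $10^4$. Choose one coordinate uniformly and independently from each group. Give the chosen coordinates weight $1/\sqrt s$ and the others weight $0$. Then $|\omega|=1$ and $|\mathbb E\omega|=0.01$.

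Fix $p$ with $|p|\le2$. The variable $-\omega^\top p$ has mean at most $0.02$. It is a sum of $s$ independent terms, lying in intervals whose lengths $r_a$ satisfy $\sum_ar_a^2\le4|p|^2/s\le16/s$. Hoeffding's inequality [13] bounds the probability of exceeding the mean by $\delta$ by $\exp(-2\delta^2/\sum_ar_a^2)$. Thus
$$\Pr(-\omega^\top p>0.04)\le e^{-s/20000}.$$

Take $T=e^{s/40000}$ and apply this bound to $p(t)$ at the times $t=j/200\le T$. For large $s$ we have $(200T+1)e^{-s/20000}<1$. So some $\omega$ satisfies $-\omega^\top p(t)\le0.04$ at all these times. Since $|\dot p|\le4$, (17) follows. Finally, $T\ge e^{\kappa n}$ for an absolute $\kappa>0$ and all large $n$. ∎

All games in this proof have the same $b$, so the bound holds even when $b$ is known.

## 9. Scope

As in [1], actions are observed exactly and continuously. The protocol of Theorem 1 uses knowledge of $X$ and $U$, and I make no claim about robustness to noise.

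If $U$ is semialgebraic, the test in Section 5 is a first-order statement over the reals in finitely many recorded numbers. Real quantifier elimination then decides it with finitely many arithmetic operations and comparisons. I do not claim that the test is efficient. Theorem 3 shows that no protocol can guarantee a learning time polynomial in $n$.
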